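# WEIGHTED VARIATIONS OF FRACTIONAL BROWNIAN MOTION WITH MEASURABLE WEIGHTS: NECESSARY AND SUFFICIENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

Let $B$ be a fractional Brownian motion with Hurst index $H<1/(2q)$, where $q\ge2$. We determine all Borel functions $h$ for which the renormalized $q$th Hermite variation of $B$, weighted by $h(B)$, converges in probability, and all those for which it converges in $L^2$. The conditions restrict only the size of $h$ and involve no regularity. For every $H<1/2$, we also expand general weighted variations down to their mixed Gaussian fluctuations. The only hypothesis is local square integrability, which we show to be necessary for Hermite variations.

**1. Introduction and main results.** Power variations are a basic tool for studying the paths of a stochastic process. Their weighted versions appear in parameter estimation and in the error analysis of numerical schemes. Let $B=(B_t)_{t\in[0,1]}$ be a fractional Brownian motion with Hurst index $H$, and put $X_k=n^H(B_{(k+1)/n}-B_{k/n})$. Let $H_q$ be the monic Hermite polynomial of degree $q$, so that $H_2(x)=x^2-1$ and $H_3(x)=x^3-3x$. We study

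$$
V_n^{(q)}(h)=\sum_{k=1}^{n-1}h(B_{k/n})H_q(X_k).\tag{1.1}
$$

The term $k=0$ is omitted because its law does not depend on $n$, so it affects none of the limits below. We write

$$
\rho(m)=\tfrac12\big(|m+1|^{2H}+|m-1|^{2H}-2|m|^{2H}\big),\qquad \sigma_q^2=q!\sum_{m\in\mathbb Z}\rho(m)^q,
$$

and $W$ denotes a standard Brownian motion independent of $B$.

We first review what is known. Suppose that $q\ge2$, that $h\in\mathscr C^{2q}$, and that $\sup_tE|h^{(i)}(B_t)|^p<\infty$ for all $i\le2q$ and all $p$.

- If $H<1/(2q)$, then
$$
n^{qH-1}V_n^{(q)}(h)\xrightarrow{L^2}(-\tfrac12)^q\int_0^1h^{(q)}(B_s)\,ds.\tag{1.2}
$$
Nourdin [11] discovered this behavior for quadratic and cubic variations. Nourdin, Nualart and Tudor [14] proved it for all $q$, using dyadic subdivisions.

- If $1/(2q)<H<1-1/(2q)$, then by [14]
$$
n^{-1/2}V_n^{(q)}(h)\xrightarrow{\rm Law}\sigma_q\int_0^1h(B_s)\,dW_s.\tag{1.3}
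$$
The same paper treats $H\ge1-1/(2q)$.

- If $H=1/(2q)$, the limit is the sum of the two preceding ones; see Nourdin and Réveillac [15] and Nourdin and Nualart [12]. The latter paper also describes the fluctuations for $H\in(1/(4q),1/2)$.

Rates in (1.3) are given in [13] and [9]. Liu and Tindel [8] allow general functions of the increments and weights controlled by $B$ in the sense of rough paths. For a weight $h(B)$, all these results ask for derivatives of $h$. When $H>1/2$, sufficient Hölder regularity is enough [4].

Irregular weights have been treated at orders $0$ and $1$. See Altmeyer [1] for $q=0$, Föllmer, Protter and Shiryaev [6] for $q=1$ and $H=1/2$, and Matsuda and Perkowski [10] for $q=1$ and $H>1/2$. The closest work of this kind is that of Yan, Chen and Liu [17], on a continuous-time analogue of the case $q=1$, $H<1/2$, with measurable weights.

Our purpose is to find exactly when (1.2) holds. Fix a smooth, compactly supported mollifier $(\phi_\varepsilon)$. For $h\in L^1_{\rm loc}$, set

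$$
\mathcal A_q(h)=\lim_{\varepsilon\to0}\int_0^1(h*\phi_\varepsilon)^{(q)}(B_s)\,ds\tag{1.4}
$$

whenever the limit exists in probability. For $h\in\mathscr C^q$ this is the integral in (1.2). Such integrals of distributions along $B$ are familiar from [3] and [7]; we prove the existence statements that we need.

THEOREM 1.1. *Let $q\ge2$ and $H<1/(2q)$, and let $h:\mathbb R\to\mathbb R$ be any Borel function.*

1. *The sequence $n^{qH-1}V_n^{(q)}(h)$ converges in probability if and only if, for every $K>0$,*
$$
\lim_{\lambda\to\infty}\lambda^{1/(1-qH)}\,{\rm Leb}\{x\in[-K,K]:|h(x)|>\lambda\}=0.\tag{1.5}
$$
*In that case $\mathcal A_q(h)$ exists and the limit is $(-\frac12)^q\mathcal A_q(h)$.*

2. *It converges in $L^2$ if and only if*
$$
h\in L^2_{\rm loc}\quad\text{and}\quad\lim_{K\to\infty}K^{2q-4}E\{h(B_1)^2\mathbf 1_{K<|B_1|\le2K}\}=0.\tag{1.6}
$$

3. *If $0<E\{h(B_1)^2(1+|B_1|)^{2q-2}\}<\infty$, its $L^2$ distance to the limit is of exact order $n^{qH-1/2}$.*

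In particular, for $H<1/4$ the single assumption $E\{h(B_1)^2\}<\infty$ gives

$$
n^{2H-1}\sum_kh(B_{k/n})(X_k^2-1)\xrightarrow{L^2}\tfrac14\mathcal A_2(h),\tag{1.7}
$$

where [11] assumes four derivatives. The cubic statement of [11], proved there with six derivatives, contains $h'$ explicitly. If $H<1/6$, $h$ is locally absolutely continuous and $E\{B_1^2h(B_1)^2+h'(B_1)^2\}<\infty$, we obtain

$$
n^{3H-1}\sum_k\big[h(B_{k/n})X_k^3+\tfrac32h'(B_{k/n})n^{-H}\big]\xrightarrow{L^2}-\tfrac18\mathcal A_3(h).\tag{1.8}
$$

We describe the fluctuations for the more general sums $V_n(F)=\sum_{k=1}^{n-1}F(B_{k/n},X_k)$. With $G\sim\mathcal N(0,1)$, the hypothesis is:

$(\mathbf L)$ The function $F:\mathbb R^2\to\mathbb R$ is Borel, and $\int_{-K}^KE\{F(x,G)^2\}\,dx<\infty$ for every $K$.

Expand $F(x,y)=\sum_{j\ge0}F_j(x)H_j(y)$ and put $\sigma_F(x)^2=\sum_{j\ge2}\sigma_j^2F_j(x)^2$, omitting the indices for which $F_j\equiv0$. Stable convergence means convergence in law jointly with $B$.

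THEOREM 1.2. *Let $H\in(0,1/2)$ and let $F$ satisfy $(\mathbf L)$. Then $\mathcal A_j(F_j)$ exists for every $j\le1/(2H)$, and*

$$
\frac1{\sqrt n}\Big[V_n(F)-\sum_{0\le j\le1/(2H)}(-\tfrac12)^jn^{1-jH}\mathcal A_j(F_j)\Big]\xrightarrow{\rm stably}\int_0^1\sigma_F(B_s)\,dW_s.\tag{1.9}
$$

For $F(x,y)=h(x)H_q(y)$, this covers the three regimes recalled above when $H<1/2$. It requires no regularity of $h$, and it removes the restriction $H>1/(4q)$ of [12]. The same hypothesis suffices for the remaining values of $H$.

THEOREM 1.3. *Let $H\in[1/2,1)$ and $q\ge2$. Let $F$ satisfy $(\mathbf L)$, with $F_j\equiv0$ for $j<q$.*

1. *If $H<1-1/(2q)$, then $n^{-1/2}V_n(F)\to\int_0^1\sigma_F(B_s)\,dW_s$ stably.*
2. *If $H=1-1/(2q)$, then $(n\log n)^{-1/2}V_n(F)\to\tilde\sigma_q\int_0^1F_q(B_s)\,dW_s$ stably, where $\tilde\sigma_q^2=2\,q!\,H^q(2H-1)^q$.*
3. *If $H>1-1/(2q)$, then $n^{q(1-H)-1}V_n(F)$ converges in probability to a limit depending only on $F_q$. For $F_q\in\mathscr C_c^\infty$, the limit is the Young integral of $F_q(B)$ against the Hermite process $Z^{(q)}$ associated with $B$.*

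Finally, local square integrability is necessary for fluctuations of order $\sqrt n$.

THEOREM 1.4. *Let $H\in(0,1)$ and $q\ge2$, and let $h$ be Borel. Suppose that, for some continuous functions $\chi_n$, the sequence $n^{-1/2}[V_n^{(q)}(h)-\int_0^1\chi_n(B_s)\,ds]$ is bounded in probability. Then $h\in L^2_{\rm loc}$.*

By (1.4), this includes centering by any multiples of $\mathcal A_q(h)$. Thus, for Hermite variations of order $q\ge2$, (1.9) and point 1 of Theorem 1.3 hold if and only if $h\in L^2_{\rm loc}$. We do not claim necessity in points 2 and 3 of Theorem 1.3.

Here is an informal reason why no derivatives are needed. In a two-point expectation, a derivative of $h$ can be moved onto the Gaussian density at the cost of a factor $|t-s|^{-H}$. The second moment of the limit in (1.2) therefore involves $|t-s|^{-2qH}$, which is integrable when $H<1/(2q)$. After the limit is subtracted, the covariances of the summands in (1.1) decay like $|k-\ell|^{2H-2}$, so the summands behave much like independent variables. Conditions (1.5) and (1.6) then say that exceptionally large summands are negligible, as in Feller's weak law of large numbers [5].

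The proofs use the decomposition into Skorohod integrals of [12] and, as in [6] and [17], extend results from smooth weights by density. The main additional ingredients are the uniform estimates of Propositions 2.5 and 2.6, and the resampling argument of Lemma 2.7.

## 2. Proof of the main results.

2.1. *Notation and preliminaries.* The letters $c,C$ denote positive constants independent of $n$ and of the time variables. In Sections 2.1–2.4 they are also independent of the weight. We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$, $R(s,t)=\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$ for the covariance, and $p_t$ for the density of $B_t$. Put

$$
w=\int_0^1p_t\,dt,\qquad w_n=\frac1n\sum_{k=1}^{n-1}p_{k/n},\qquad \|h\|_w^2=\int h^2w,\qquad \Theta_n(h)=\int x^{2q}h^2w_n .
$$

LEMMA 2.1. *We have $w(x)\asymp p_1(x)/(1+x^2)$ and $w_n(x)\le Ce^{-cx^2/n}w(x)$. If $n\ge2$ and $x^2\le4n$, then $w_n(x)\ge cw(x)$.*

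PROOF. Write $p_t(x)=t^{-H}p_1(x)\exp(-x^2(t^{-2H}-1)/2)$. The quantity $t^{-2H}-1$ is at least $2H(1-t)$ on $(0,1]$ and at most $C(1-t)$ on $[1/2,1]$. Integration gives the first claim. Summation gives $w_n(x)\ge p_1(x)n^{-1}\sum_{1\le j\le n/2}e^{-Cx^2j/n}$, and hence the third. For the second, integrate the inequality $p_{k/n}(x)\le2e^{-Hx^2/(2n)}p_s(x)$ over $ns\in[k+\frac12,k+1]$. $\square$

We will mostly work on the unit grid. Set $\beta_s=n^HB_{s/n}$ and $g(x)=h(n^{-H}x)$. Then $\beta$ is a fractional Brownian motion on $[0,n]$, and $X_k=\beta_{k+1}-\beta_k$. Let $N(s)=\|g(\beta_s)\|_2$ and $M_k^2=\int_k^{k+1}N(s)^2ds$. Since $t^Hp_t(x)$ is nondecreasing in $t$,

$$
N(k)\le CM_k\ \ (k\ge1),\qquad N(s)\le Cs^{-H/2}M_0\ \ (s\le\tfrac12),\qquad \sum_{k=0}^{n-1}M_k^2=n\|h\|_w^2.\tag{2.1}
$$

For times $0<s<t$, we always write $\tau=t-s$ and $\mu=s\wedge\tau$. We use the same notation for integer times $k<\ell$. There is $r_0=r_0(H)<1$ such that

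$$
|{\rm Corr}(\beta_s,\beta_t-\beta_s)|\le r_0.\tag{2.2}
$$

Indeed, this correlation is a continuous function of $s/t\in(0,1)$, never equals $\pm1$, and tends to $0$ at both ends.

For $a>0$ we have $(\mu\tau)^{-a}\le\tau^{-2a}+2^a(k\ell)^{-a}$. Applying the Cauchy–Schwarz inequality to each of the two terms yields

$$
\sum_{1\le k<\ell<n}(\mu\tau)^{-a}|x_kx_\ell|\le C\Big(\sum_{m=1}^nm^{-2a}\Big)\sum_kx_k^2.\tag{2.3}
$$

Let $U,U'$ be smooth functions of finitely many values of $B$, with derivatives of polynomial growth. Let $D_k$ be the Malliavin derivative in the direction of $X_k$, so that $D_k\beta_s=E\{\beta_sX_k\}$. Its adjoint is $I_kU=X_kU-D_kU$, and $D_kI_\ell-I_\ell D_k=\rho(k-\ell)$. Induction gives the standard identities (see [12], Section 2)

$$
UH_q(X_k)=\sum_{j=0}^q\binom qjI_k^jD_k^{q-j}U,\qquad I_k^qU=\sum_{j=0}^q(-1)^j\binom qjH_{q-j}(X_k)D_k^jU,\tag{2.4}
$$

$$
E\{I_k^iU\;I_\ell^jU'\}=\sum_{r=0}^{i\wedge j}r!\binom ir\binom jr\rho(k-\ell)^rE\{D_\ell^{j-r}U\;D_k^{i-r}U'\}.\tag{2.5}
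$$

We use the following classical facts about the unweighted sums $S_n^{(j)}(t)=\sum_{1\le k<nt}H_j(X_k)$, for $j\ge2$; see [2], [16] and [14].

- If $H<1-1/(2j)$, then $n^{-1/2}S_n^{(j)}\to\sigma_jW^{(j)}$. If $H=1-1/(2j)$, then $(n\log n)^{-1/2}S_n^{(j)}\to\tilde\sigma_jW^{(j)}$. These limits hold for finite-dimensional distributions, jointly in $j$ and with $B$. The $W^{(j)}$ are independent Brownian motions, independent of $B$.
- If $H>1-1/(2j)$, then $n^{j(1-H)-1}S_n^{(j)}(t)\to Z_t^{(j)}$ in $L^2$. The process $Z^{(j)}$ is Hölder continuous of some order greater than $1/2$.

Finally, multiplying the weight by $\mathbf 1_{[-K-1,K+1]}$ changes none of our random variables on the event $\{\sup|B|\le K\}$. To prove convergence in probability or stable convergence, we may therefore assume compact support in $x$. We call this localization.

2.2. *Existence of $\mathcal A_q(h)$.* In this section and the next, $H<1/2$. For $h\in\mathscr C_c^\infty$, let $\Gamma_{a,b}(s,t)=E\{g^{(a)}(\beta_s)g^{(b)}(\beta_t)\}$. Estimates of the following type with $a+b=2$ and no time derivatives appear in [17].

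LEMMA 2.2. *For integers $a,b\ge0$, for $e,f\in\{0,1\}$ and for $0<s<t$,*

$$
|\partial_s^e\partial_t^f\Gamma_{a,b}(s,t)|\le C\mu^{-aH-e}\tau^{-bH-f}N(s)N(t).
$$

PROOF. Expand $g(s^Hx)=\sum_\nu c_\nu(s)H_\nu(x)/\sqrt{\nu!}$, so that $\sum_\nu c_\nu(s)^2=N(s)^2$. With $\kappa=R(s,t)/(st)^H$,

$$
\Gamma_{a,b}(s,t)=s^{-aH}t^{-bH}\sum_{\nu\ge0}\frac{\sqrt{(\nu+a)!(\nu+b)!}}{\nu!}\,\kappa^\nu c_{\nu+a}(s)c_{\nu+b}(t).\tag{2.6}
$$

We have $0<R(s,t)\le s^{2H}$, and (2.2) gives ${\rm Var}(\beta_t\mid\beta_s)\ge c\tau^{2H}$. Hence

$$
0<\kappa\le(s/t)^H,\qquad 1-\kappa\ge c(\tau/t)^{2H}.\tag{2.7}
$$

The coefficient of $c_{\nu+a}(s)c_{\nu+b}(t)$ in the sum is thus at most $C(1-\kappa)^{-(a+b)/2}\le C(t/\tau)^{(a+b)H}$. Since $s\tau/t\ge\mu/2$, the Cauchy–Schwarz inequality settles the case $e=f=0$.

Differentiating the Gaussian expectation with respect to its covariance gives

$$
\partial_s\Gamma_{a,b}=Hs^{2H-1}\Gamma_{a+2,b}+\partial_sR\;\Gamma_{a+1,b+1},\qquad
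\partial_t\Gamma_{a,b}=Ht^{2H-1}\Gamma_{a,b+2}+\partial_tR\;\Gamma_{a+1,b+1}.
$$

Here $\partial_sR=H(s^{2H-1}+\tau^{2H-1})$ and $\partial_tR=H(t^{2H-1}-\tau^{2H-1})$, so

$$
|\partial_sR|\le C\mu^{2H-1},\qquad|\partial_tR|\le C\mu\tau^{2H-2},\qquad|\partial_s\partial_tR|\le C\tau^{2H-2}.\tag{2.8}
$$

Since $\mu\le\tau$, applying $\partial_s$ multiplies the bound by at most $C/\mu$, and applying $\partial_t$ multiplies it by at most $C/\tau$. The mixed derivative has one further term, $\partial_s\partial_tR\;\Gamma_{a+1,b+1}$. It carries the factor $C\mu^{-H}\tau^{H-2}\le C/(\mu\tau)$. $\square$

LEMMA 2.3. *Let $0\le q\le1/(2H)$ and $h\in\mathscr C_c^\infty$, and put $A_k=\int_k^{k+1}g^{(q)}(\beta_s)\,ds$. Then $\|A_k\|_2\le CM_k$ for $0\le k<n$. Moreover,*

$$
\|\mathcal A_q(h)\|_2\le C\|h\|_w,\qquad\|\mathcal A_q(h)\|_2\le C\|h\|_{L^r(\mathbb R)},\tag{2.9}
$$

*where the second bound holds if $1<r<2$ and $2qH+(2/r-1)H<1$.*

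PROOF. Extend $\kappa$ symmetrically in $(s,t)$. By (2.7), $\kappa\le\exp(-c|\log(t/s)|^{2H})$. As $0\le2qH\le1$, it follows that for $\nu\ge1$,

$$
\int_k^{k+1}\kappa^\nu\,\frac{dt}t\le C\min\big(\nu^{-1/(2H)},(k+1)^{-1}\big)\le C\nu^{-q}(k+1)^{2qH-1}.
$$

Integrate (2.6), with $a=b=q$, over $[k,k+1]^2$. Put $u(s)=s^{1-qH}c_{\nu+q}(s)$. Using $2|u(s)u(t)|\le u(s)^2+u(t)^2$, we bound the term of index $\nu\ge1$ by

$$
C\nu^q\iint u(s)^2\kappa^\nu\,\frac{ds}s\frac{dt}t\le C\int_k^{k+1}c_{\nu+q}(s)^2ds.
$$

These terms sum to at most $CM_k^2$. The term $\nu=0$ is at most $q!\big(\int_k^{k+1}s^{-qH}N(s)\,ds\big)^2\le CM_k^2$, where we use (2.1) if $k=0$. This proves the bound on $A_k$. Taking $n=1$ gives the first bound in (2.9).

Keep $n=1$. The density of $(B_s,B_t)$ is $(s\tau)^{-H}\varphi(x/s^H,(y-x)/\tau^H)$, where $\varphi$ is a Gaussian density with unit variances and correlation bounded by $r_0$. Integration by parts and Young's convolution inequality give

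$$
\begin{aligned}
|\Gamma_{q,q}(s,t)|&\le C(\mu\tau)^{-qH}(s\tau)^{-H}\iint|h(x)h(y)|e^{-c(y-x)^2/\tau^{2H}}dx\,dy\\
&\le C(\mu\tau)^{-qH}s^{-H}\tau^{-(2/r-1)H}\|h\|_{L^r}^2 .
\end{aligned}
$$

Under the stated condition, this is integrable over $0<s<t<1$. $\square$

Consequently, $\mathcal A_q(h)$ exists for compactly supported $h$ in $L^2$, or in $L^r$ with $r$ as above, and satisfies the corresponding bound in (2.9). By localization it exists for all $h\in L^2_{\rm loc}$. By Fatou's lemma, the first bound holds whenever $\|h\|_w<\infty$.

2.3. *A two-sided estimate of the remainder.* For $q\ge0$, put

$$
\mathcal R_n^{(q)}(h)=V_n^{(q)}(h)-(-\tfrac12)^qn^{1-qH}\mathcal A_q(h).
$$

Let $h\in\mathscr C_c^\infty$, $Z_k=g(\beta_k)H_q(X_k)$ and $Q_k=Z_k-(-\frac12)^qA_k$. Then $\mathcal R_n^{(q)}(h)=\sum_{k=1}^{n-1}Q_k-(-\frac12)^qA_0$. For $k\ge1$, the number

$$
\alpha_k=E\{\beta_kX_k\}=\tfrac12\big((k+1)^{2H}-k^{2H}-1\big)
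$$

satisfies $c\le|\alpha_k|\le\frac12$ and $|\alpha_k+\frac12|\le k^{2H-1}$. By (2.4),

$$
\begin{aligned}
Q_k={}&\sum_{j=1}^q\binom qj\alpha_k^{q-j}I_k^jg^{(q-j)}(\beta_k)\\
&+\big(\alpha_k^q-(-\tfrac12)^q\big)g^{(q)}(\beta_k)+(-\tfrac12)^q\big(g^{(q)}(\beta_k)-A_k\big).
\end{aligned}\tag{2.10}
$$

We call these $q+2$ summands the *pieces* of $Q_k$.

LEMMA 2.4. *For $q\ge0$ and $1\le k<\ell<n$,*

$$
|E\{Z_kZ_\ell\}|\le C(\mu\tau)^{-qH}N(k)N(\ell).\tag{2.11}
$$

*If $\ell\ge k+2$, and $Y,Y'$ are pieces of $Q_k,Q_\ell$ respectively, then*

$$
|E\{YY'\}|\le C(\mu\tau)^{H-1}M_kM_\ell.\tag{2.12}
$$

PROOF. Suppose that $\ell\ge k+2$, $s\in[k,k+1]$ and $t\in[\ell,\ell+1]$. The values of $\mu,\tau$ for $(s,t)$ and for $(k,\ell)$ are comparable. By (2.5), $E\{I_k^ig^{(a)}(\beta_s)\,I_\ell^jg^{(b)}(\beta_t)\}$ is a linear combination of the terms

$$
\rho(\ell-k)^r\,E\{\beta_tX_k\}^{i-r}\,E\{\beta_sX_\ell\}^{j-r}\,\Gamma_{a+j-r,\,b+i-r}(s,t).
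$$

By (2.8),

$$
|\rho(\ell-k)|\le C(\mu\tau)^{H-1},\qquad|E\{\beta_tX_k\}|\le C\mu^{2H-1},\qquad|E\{\beta_sX_\ell\}|\le C\mu\tau^{2H-2}.
$$

The derivatives of the last two covariances, in $t$ and $s$ respectively, are $O(\tau^{2H-2})$. Differentiation therefore multiplies their bounds by at most $C/\tau$ and $C/\mu$. Since $\mu^{2H-1}\tau^{-H}\le\mu^{H-1}$ and $\mu^{1-H}\tau^{2H-2}\le\tau^{H-1}$, Lemma 2.2 gives

$$
\begin{aligned}
&\big|\partial_s^e\partial_t^fE\{I_k^ig^{(a)}(\beta_s)\,I_\ell^jg^{(b)}(\beta_t)\}\big|\\
&\qquad\le C\mu^{-aH-i(1-H)-e}\,\tau^{-bH-j(1-H)-f}N(s)N(t).
\end{aligned}\tag{2.13}
$$

For $e=f=0$ and $(s,t)=(k,\ell)$, this also holds when $\ell=k+1$, because the three covariances are bounded. As $1-H\ge H$, (2.4) now yields (2.11).

For (2.12), we check that each piece of $Q_k$ contributes a factor at most $C\mu^{H-1}$ in (2.13).

- The first $q$ pieces contain at least one $I_k$.
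- The next piece vanishes if $q=0$. Otherwise it contributes $Ck^{2H-1}\mu^{-qH}\le C\mu^{H-1}$.
- For the last piece, apply the identity $u(k)-\int_k^{k+1}u=-\int_k^{k+1}(k+1-s)u'(s)\,ds$ to the expectation, viewed as a function of $s$. This gives $e=1$.

In the same way, each piece of $Q_\ell$ contributes at most $C\tau^{H-1}$. Finally, $N(k)$ and $\int_k^{k+1}N$ are at most $CM_k$, and similarly for $\ell$. $\square$

PROPOSITION 2.5. *If $0\le q\le1/(2H)$ and $\|h\|_w<\infty$, then*

$$
cn^{1-2qH}\Theta_n(h)-Cn\|h\|_w^2\le\|\mathcal R_n^{(q)}(h)\|_2^2\le Cn^{1-2qH}\Theta_n(h)+Cn\|h\|_w^2.\tag{2.14}
$$

*In particular,*

$$
\|\mathcal R_n^{(q)}(h)\|_2\le C\sqrt n\,\|h\|_{L^2(\mathbb R)}.\tag{2.15}
$$

PROOF. First let $h\in\mathscr C_c^\infty$, and put $S=\sum_kE\{Z_k^2\}$ and $T=n\|h\|_w^2$. Expand the square of $\sum_kQ_k$. Since $2-2H>1$, (2.12) and (2.3) show that the pairs with $|k-\ell|\ge2$ contribute $O(T)$. For the other pairs, use (2.11), Lemma 2.3 and $|E\{Z_kA_\ell\}|\le C\|Z_k\|_2M_\ell$. We obtain

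$$
\Big|\,\big\|\textstyle\sum_kQ_k\big\|_2^2-S\,\Big|\le C\big(T+\sqrt{ST}\big)\le\tfrac12S+CT.
$$

Also $\|A_0\|_2^2\le CT$. It therefore suffices to prove

$$
cn^{1-2qH}\Theta_n(h)\le S\le Cn^{1-2qH}\Theta_n(h)+CT.\tag{2.16}
$$

Given $\beta_k$, the variable $X_k$ is Gaussian with mean $m=\alpha_kk^{-2H}\beta_k$ and variance in $[\frac34,1]$. The conditional second moment of $H_q(X_k)$ is thus comparable to $1+m^{2q}$. With $t=k/n$, this gives

$$
E\{Z_k^2\}\asymp\int h(x)^2\big(1+|n^{-H}t^{-2H}x|^{2q}\big)p_t(x)\,dx.
$$

The lower bound in (2.16) follows, as does the upper bound for the terms with $t\ge1/4$. For $t<1/4$, use $n^{-H}t^{-2H}\le t^{-H}$ and

$$
(1+|x/t^H|^{2q})p_t(x)\le Cp_{2t}(x)\le Ct^{-H}w(x).
$$

These terms sum to at most $CT$.

For fixed $n$ and $t\in(1-1/n,1)$, the maps $h\mapsto Z_k\in L^2(\Omega)$ and $h\mapsto\Theta_n(h)$ are continuous on $L^2(p_t\,dx)$, and hence on $L^2(w\,dx)$. Together with (2.9), this extends (2.14) by density. Lemma 2.1 then gives (2.15). $\square$

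The same density argument shows that (2.11) and the lower bound in (2.16) hold as soon as $E\{h(B_t)^2\}<\infty$ for all $t<1$.

2.4. *Functions of given Hermite rank.* Here $H\in(0,1)$ and $\theta=H\wedge(1-H)$. Put $\|F\|^2=\int E\{F(x,G)^2\}dx=\sum_jj!\int F_j^2$.

PROPOSITION 2.6. *If $q\ge1$, $\|F\|<\infty$ and $F_j\equiv0$ for $j<q$, then*

$$
\|V_n(F)\|_2\le Cv_{n,q}\|F\|,\qquad\text{where }v_{n,q}^2=n\sum_{m=1}^nm^{-2q\theta}.
$$

PROOF. Let $Y$ be standard Gaussian, jointly Gaussian with $B_t$, with correlation bounded away from $\pm1$. The conditional density of $B_t$ given $Y$ is at most $Ct^{-H}$, so

$$
\|F(B_t,Y)\|_2\le Ct^{-H/2}\|F\|.\tag{2.17}
$$

By (2.2), this applies to each summand of $V_n(F)$. We may therefore discard the terms $k<k_0$, for a constant $k_0$ to be chosen. In view of (2.3), it is enough to show that, for $k_0\le k<\ell$,

$$
|E\{F(B_{k/n},X_k)F(B_{\ell/n},X_\ell)\}|\le C(\mu\tau)^{-q\theta}(k\ell/n^2)^{-H/2}\|F\|^2.\tag{2.18}
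$$

If $\tau<k_0$, this follows from (2.17). So assume $\mu\ge k_0$.

Let $e_1=\beta_k/k^H$ and $e_2=(\beta_\ell-\beta_k)/\tau^H$. The sum of $|\rho|$ over any $m$ consecutive integers is at most $Cm^{H-\theta}$. Thus $|E\{X_ie_1\}|\le Ck^{-\theta}$ and $|E\{X_ie_2\}|\le C\tau^{-\theta}$ for all $i$. If $k\le\tau$, we also have $|E\{X_\ell e_1\}|\le Ck^{1-H}\tau^{2H-2}\le C\tau^{-\theta}$. Hence, for $i=1,2$,

$$
|E\{X_ke_i\}|\le C\mu^{-\theta},\qquad|E\{X_\ell e_i\}|\le C\tau^{-\theta},\qquad|\rho(\tau)|\le C(\mu\tau)^{-\theta}.
$$

Put $a=L\mu^{-\theta}$ and $b=L\tau^{-\theta}$. For a large constant $L$, there is a centered Gaussian vector $(e_1,e_2,Y,Y')$ with unit variances and

$$
E\{Ye_i\}=E\{X_ke_i\}/a,\qquad E\{Y'e_i\}=E\{X_\ell e_i\}/b,\qquad E\{YY'\}=\rho(\tau)/(ab).
$$

Indeed, these entries are $O(1/L)$, so by (2.2) the covariance matrix is uniformly positive definite. Choose $k_0$ so that $a,b\le1$. With independent standard Gaussians $G,G'$, the vector

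$$
\big(e_1,\;e_2,\;aY+\sqrt{1-a^2}\,G,\;bY'+\sqrt{1-b^2}\,G'\big)
$$

has the law of $(e_1,e_2,X_k,X_\ell)$. Integrate out $G$ and $G'$. By Mehler's formula, the expectation in (2.18) equals $E\{P_aF(B_{k/n},Y)\,P_bF(B_{\ell/n},Y')\}$, where $P_aF=\sum_ja^jF_jH_j$. Since $\|P_aF\|\le a^q\|F\|$, the Cauchy–Schwarz inequality and (2.17) give (2.18). $\square$

2.5. *Proof of Theorems 1.2 and 1.3.*

*Step 1: reduction to smooth weights.* By localization, assume $\|F\|<\infty$. Each normalized quantity in the two theorems is linear in $F$ and has $L^2$ norm at most $C\|F\|$. For Theorem 1.3, this is Proposition 2.6. For Theorem 1.2, apply (2.15) to the terms $j\le1/(2H)$, and Proposition 2.6 to the rest of $F$.

The mixed Gaussian limits are also $L^2$-continuous in $F$, since $\sigma_j^2\le Cj!$ for the indices involved. By approximation, we may thus assume that $F$ is a finite sum $\sum_jF_jH_j$ with $F_j\in\mathscr C_c^\infty$. In points 2 and 3 of Theorem 1.3, only $F_q$ matters, because there $v_{n,q+1}=o(v_{n,q})$.

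Fix $j$ and write $h=F_j$. For an integer $L\ge1$, put

$$
t_k=\lfloor Lk/n\rfloor/L,\qquad U_k=h(B_{k/n})-h(B_{t_k}),\qquad T_{n,L}^{(j)}=\sum_kh(B_{t_k})H_j(X_k).
$$

*Step 2: the case $H<1/2$.* Use (2.10) with $q=j$. Let $Q_k'=Q_k-I_k^jg(\beta_k)$ if $j\ge1$, and $Q_k'=Q_k$ if $j=0$. Every remaining piece contains a derivative or an increment of $g$, so $\|Q_k'\|_2\le Cn^{-H}$ by (2.4). Combining this with (2.12), we get

$$
\frac1n\Big\|\sum_kQ_k'\Big\|_2^2\le C\sum_{m\ge1}\min(n^{-2H},m^{2H-2})+Cn^{2H-1}\longrightarrow0.
$$

Thus, up to $o(\sqrt n)$ in $L^2$, the remainder $\mathcal R_n^{(j)}(h)$ equals $0$ if $j=0$, and $\sum_kI_k^jh(B_{k/n})$ if $j\ge1$.

Let $j\ge1$. Since $|E\{\beta_sX_\ell\}|\le C(1+\ell)^{2H-1}+C(1+|\ell-s|)^{2H-1}$,

$$
\varepsilon_n:=\sup_{t\le1}\sum_{\ell<n}E\{B_tX_\ell\}^2\le Cn^{-2H}\sum_{m=1}^nm^{4H-2}\longrightarrow0.
$$

Put $d_{k\ell}=|E\{B_{k/n}X_\ell\}|+|E\{B_{t_k}X_\ell\}|$. Then $|D_\ell^iU_k|\le Cd_{k\ell}$ for $1\le i\le j$, and $\|U_k\|_2\le CL^{-H}$. By (2.5),

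$$
\Big\|\sum_kI_k^jU_k\Big\|_2^2\le C\sum_{k,\ell}\big(L^{-2H}|\rho(k-\ell)|+d_{k\ell}d_{\ell k}\big)\le Cn(L^{-2H}+\varepsilon_n).
$$

By (2.4),

$$
\Big\|\sum_kI_k^jh(B_{t_k})-T_{n,L}^{(j)}\Big\|_2\le C\sum_k|E\{B_{t_k}X_k\}|\le C\sqrt{nL\varepsilon_n}.
$$

Hence $\limsup_nn^{-1/2}\|\mathcal R_n^{(j)}(h)-T_{n,L}^{(j)}\|_2\le CL^{-H}$.

For fixed $L$, the sum $T_{n,L}^{(1)}$ telescopes and is $O(n^H)=o(\sqrt n)$ in $L^2$. By the unweighted theorems, $n^{-1/2}\sum_{j\ge2}T_{n,L}^{(j)}$ converges stably to a variable that, given $B$, is centered Gaussian with variance $L^{-1}\sum_{i<L}\sigma_F(B_{i/L})^2$. As $L\to\infty$, this variance tends to $\int_0^1\sigma_F(B_s)^2ds$. Finally, $V_n^{(j)}(h)-\mathcal R_n^{(j)}(h)=o(\sqrt n)$ when $j>1/(2H)$. This proves (1.9).

*Step 3: the case $H\ge1/2$.* By the unweighted theorems, it suffices to show that $v_{n,q}^{-1}\sum_kU_kH_j(X_k)$ tends to $0$ in probability as $L\to\infty$, uniformly in $n\ge L$.

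If $H=1/2$, this is a sum of martingale differences, with second moment at most $C/L$.

If $H>1/2$, we use Hölder regularity, as in [4]. Let $\bar S_n$ interpolate $v_{n,q}^{-1}S_n^{(j)}$ linearly between grid points. Since $\sum_{|m|\le n}|\rho(m)|^j\le Cv_{n,q}^2/n$, we have $\|\bar S_n(t)-\bar S_n(s)\|_2^2\le C|t-s|$. Choose $a<H$ and $b<1/2$ with $a+b>1$. By hypercontractivity and Kolmogorov's criterion, the $b$-Hölder norms of $\bar S_n$ are bounded in probability. Young's inequality for Riemann sums [18], applied on each of the $L$ blocks, bounds our quantity by

$$
CL^{1-a-b}\|h(B)\|_{\mathscr C^a}\|\bar S_n\|_{\mathscr C^b}.
$$

This completes the proof. $\square$

2.6. *Resampling and proof of Theorem 1.4.* Here $H\in(0,1)$ and $q\ge2$. We must rule out cancellation between large summands of (1.1).

We start with an algebraic remark. Let $d\ge1$ and $\pi(y)=g(x)H_q(y)-g(x+d)H_q(y-d)$. The coefficients of $y^q$ and $y^{q-1}$ in $\pi$ are $g(x)-g(x+d)$ and $qd\,g(x+d)$. Since $q\ge2$, neither is the constant term. Lagrange interpolation of $\pi-\pi(y_0)$, at points $y_0,\dots,y_q$ whose mutual distances are at least $1$, therefore gives

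$$
|g(x)|\le C\big(1+\max_z|y_z|\big)^q\max_z|\pi(y_z)-\pi(y_0)|.\tag{2.19}
$$

LEMMA 2.7. *There are couplings $(B,\tilde B^n)$, $n\ge12$, of two fractional Brownian motions such that $\sup|\tilde B^n-B|\to0$ in probability and the following holds. Let $K,\delta>0$, let $h$ be Borel and $\chi$ continuous, and put $\Lambda(B)=V_n^{(q)}(h)-\int_0^1\chi(B_s)ds$. If $\psi$ is a bounded Borel function with $0\le\psi\le h^2\mathbf 1_{[-K,K]}$ and $\delta\sup\psi\le n\int\psi$, then*

$$
P\Big(|\Lambda(\tilde B^n)-\Lambda(B)|^2\ge cn\int\psi\Big)\ge c,
$$

*where $c>0$ depends only on $H,q,K,\delta$.*

PROOF. *Step 1: the coupling.* Fix $\zeta\in\mathscr C_c^\infty(-\frac12,\frac12)$ with $\zeta(0)=1$. Let $f=\sum_{j=1}^na_j\zeta(\cdot-j)$ and $U=\sum_m\lambda_m\beta_{s_m}$. The spectral representation of $\beta$ reads

$$
E\{U^2\}=c_H\int\Big|\sum_m\lambda_m(e^{is_m\omega}-1)\Big|^2|\omega|^{-1-2H}d\omega .
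$$

Since $f(0)=0$, Fourier inversion and the Cauchy–Schwarz inequality give

$$
\Big|\sum_m\lambda_mf(s_m)\Big|^2\le CE\{U^2\}\int\big(f^2+(f'')^2\big)\le CE\{U^2\}\sum_ja_j^2.
$$

Thus $R(s,t)-\epsilon^2\sum_j\zeta(s-j)\zeta(t-j)$ is a covariance for some $\epsilon=\epsilon(H)\in(0,1)$. We may therefore realize

$$
\beta=\beta'+\epsilon\sum_{j=1}^n\xi_j\,\zeta(\cdot-j),
$$

where $\beta'$ is a continuous Gaussian process and the $\xi_j$ are independent standard Gaussians, independent of $\beta'$.

Let $J$ be the set of multiples of $3$ in $[n/2,n-1]$. Take independent copies $\xi^1,\dots,\xi^q$ of $\xi^0=\xi$. For $u\in\{0,1\}$ and $z\in\{0,\dots,q\}$, define the fractional Brownian motion $B^{u,z}$ by replacing $(\xi_k,\xi_{k+1})$ with $(\xi_k^u,\xi_{k+1}^z)$ for all $k\in J$. Let $\tilde B^n=B^{u,z}$, with $(u,z)$ chosen uniformly and independently. Then $\sup|\tilde B^n-B|=O(n^{-H}\sqrt{\log n})$ in probability.

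*Step 2: symmetrization.* Condition on $\beta'$ and on the $\xi_j$ that are never replaced. Then $\Lambda$ is a constant plus a sum $\sum_{k\in J}Y_k(\xi_k,\xi_{k+1})$. Each $Y_k$ is the sum of $g(\beta_k)H_q(X_k)$, a function of $\xi_k$ alone, and a function of $\xi_{k+1}$ alone. Hence

$$
\Lambda(B^{u,z})-\Lambda(B)=\sum_{k\in J}\Delta_k^{u,z},\qquad\Delta_k^{u,z}=Y_k(\xi_k^u,\xi_{k+1}^z)-Y_k(\xi_k,\xi_{k+1}).
$$

For fixed $(u,z)$, the $\Delta_k^{u,z}$ are conditionally independent and symmetric. The Paley–Zygmund inequality for Rademacher sums gives, for $\lambda>0$,

$$
P\big(|\Lambda(B^{u,z})-\Lambda(B)|^2\ge\lambda/2\big)\ge\tfrac1{12}P\Big(\sum_{k\in J}(\Delta_k^{u,z})^2\ge\lambda\Big).\tag{2.20}
$$

*Step 3: recovering the weight.* For $k\in J$, put $x=\beta_k$, $d=\epsilon(\xi_k^1-\xi_k)$ and $y_z=\beta'_{k+1}+\epsilon\xi_{k+1}^z-\beta_k$. Functions of a single variable cancel in mixed differences, so

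$$
\Delta_k^{0,z}-\Delta_k^{1,z}+\Delta_k^{1,0}=\pi(y_z)-\pi(y_0).
$$

Let $E_k$ be the event that $d\ge1$ and $y_z\in[2z,2z+1]$ for all $z$. By (2.19),

$$
\Sigma:=\sum_{k\in J}\psi(B_{k/n})\mathbf 1_{E_k}\le C\sum_{u,z}\sum_{k\in J}(\Delta_k^{u,z})^2.\tag{2.21}
$$

Given $(\beta',\xi_k)$, the variables $d,y_0,\dots,y_q$ are independent Gaussians of variance $\epsilon^2$. Their means are $-\epsilon\xi_k$ and $\beta'_{k+1}-\beta_k$. These means are centered Gaussians of variance at most $1$, so their second moments given $B_{k/n}$ are bounded on $\{|B_{k/n}|\le K\}$. It follows that $P(E_k\mid B_{k/n})\ge c$ on that event. Hence $E\Sigma\ge cn\int\psi$.

By (2.2), for $k<\ell$ in $J$ the density of $(B_{k/n},B_{\ell/n})$ is at most $C(\tau/n)^{-H}$. Therefore

$$
E\Sigma^2\le Cn\int\psi^2+Cn^2\Big(\int\psi\Big)^2\le C\Big(n\int\psi\Big)^2.
$$

The Paley–Zygmund inequality gives $P(\Sigma\ge cn\int\psi)\ge c$. The lemma now follows from (2.21) and (2.20). $\square$

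To prove Theorem 1.4, fix $K$ and $M$, and take $\psi=(h^2\wedge M)\mathbf 1_{[-K,K]}$, $\delta=1$ and $\chi=\chi_n$. If $\int\psi>0$, the lemma applies for all large $n$. By hypothesis, $n^{-1/2}(\Lambda(\tilde B^n)-\Lambda(B))$ is bounded in probability. Hence $\int\psi$ is bounded independently of $M$. Letting $M\to\infty$ gives $\int_{-K}^Kh^2<\infty$. $\square$

2.7. *Proof of Theorem 1.1.* Put $p=1/(1-qH)\in(1,2)$, so that the normalization is $n^{-1/p}$.

*Sufficiency of (1.5).* By localization, assume that $h$ has compact support. Let $h_n=h\mathbf 1_{|h|\le n^{1/p}}$. Since $p_t\le t^{-H}$,

$$
P\big(V_n^{(q)}(h)\ne V_n^{(q)}(h_n)\big)\le Cn\,{\rm Leb}\{|h|>n^{1/p}\}\longrightarrow0.
$$

Moreover,

$$
\int h_n^2\le\int_0^{n^{1/p}}2\lambda\,{\rm Leb}\{|h|>\lambda\}\,d\lambda=o(n^{2/p-1}).
$$

By (2.15), $n^{-1/p}\mathcal R_n^{(q)}(h_n)\to0$ in $L^2$.

Now $2qH+(2/p-1)H=2qH+(1-2qH)H<1$, so the second bound in (2.9) holds for some $r\in(1,p)$. Since $h\in L^r$ and $h_n\to h$ in $L^r$, the variable $\mathcal A_q(h)$ exists and $\mathcal A_q(h_n)\to\mathcal A_q(h)$ in $L^2$. This proves the convergence and identifies the limit.

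*Necessity of (1.5).* Suppose that $n^{-1/p}V_n^{(q)}(h)$ converges in probability. Its limit can be approximated in probability by Lipschitz functionals of $B$. Since $\tilde B^n$ has the law of $B$ and $\sup|\tilde B^n-B|\to0$, it follows, with $\chi=0$, that

$$
n^{-1/p}\big(\Lambda(\tilde B^n)-\Lambda(B)\big)\longrightarrow0\quad\text{in probability.}
$$

If (1.5) fails, there are $K,\delta>0$ and arbitrarily large $\lambda$ for which the set $\mathcal E=\{|x|\le K:|h(x)|>\lambda\}$ has measure at least $\delta\lambda^{-p}$. Take $n=\lceil\lambda^p\rceil$ and $\psi=\lambda^2\mathbf 1_{\mathcal E}$. Then $n\int\psi\ge\delta\lambda^2\ge cn^{2/p}$, and Lemma 2.7 gives a contradiction.

*Sufficiency of (1.6).* Let $\eta(K)=K^{2q-4}E\{h(B_1)^2\mathbf 1_{K<|B_1|\le2K}\}$. By Lemma 2.1 and $q\ge2$, condition (1.6) implies that $\|h\|_w<\infty$ and that

$$
\frac{\Theta_n(h)}n\le\frac Cn+C\sum_{K=1,2,4,\dots}\eta(K)\frac{K^2}ne^{-cK^2/n}\longrightarrow0.
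$$

By (2.14), $n^{qH-1}\mathcal R_n^{(q)}(h)\to0$ in $L^2$.

*Necessity of (1.6).* Assume convergence in $L^2$. We first show that $E\{h(B_t)^2\}<\infty$ for every $t<1$.

Fix a large $n$. Write $V_n^{(q)}(h)=v(\beta_1,\dots,\beta_n)$, and let $\gamma$ be the density of this vector, so that $\int v^2\gamma<\infty$. For $b\in\mathbb R^n$, let $b^{u,z}$ be obtained by adding $u\in\{0,1\}$ to $b_{n-1}$ and $z\in\{0,\dots,q\}$ to $b_n$. Taking mixed differences as above, and using (2.19) with $d=1$ and $y_z=b_n-b_{n-1}+z$, we get

$$
|g(b_{n-1})|\le C(1+|b|)^q\sum_{u,z}|v(b^{u,z})|.
$$

For every $\lambda>1$, we have $(1+|b|)^{2q}\gamma(\lambda b)\le C_{n,\lambda}\gamma(b^{u,z})$. Hence $E\{h(B_{1-1/n}/\lambda)^2\}<\infty$. Since $n$ is arbitrarily large and $\lambda>1$ is arbitrary, the claim follows. In particular, $h\in L^2_{\rm loc}$.

Next we show that $\|h\|_w<\infty$. By the remark after Proposition 2.5, we may use (2.11) and the lower bound in (2.16). Together with (2.3), they give

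$$
C\ge n^{2qH-2}\|V_n^{(q)}(h)\|_2^2\ge\int\Big(\frac{cx^{2q}}n-C\Big)h^2w_n.
$$

Let $\Psi(K)=1+\int_{-K}^Kh^2w$, and take $n=\lceil K^2\rceil$ with $K$ large. For $|x|>K$, the factor in parentheses is at least $cK^2$. Lemma 2.1 then yields

$$
cK^2\big(\Psi(2K)-\Psi(K)\big)\le C\Psi(K).
$$

Thus $\Psi(2K)\le(1+CK^{-2})\Psi(K)$. Iterating shows that $\Psi$ is bounded, that is, $\|h\|_w<\infty$.

Since $h\in L^2_{\rm loc}$ implies (1.5), the limit is $(-\frac12)^q\mathcal A_q(h)$. Hence $n^{qH-1}\mathcal R_n^{(q)}(h)\to0$ in $L^2$, and the lower bound in (2.14) gives $\Theta_n(h)/n\to0$. By Lemma 2.1, $\eta(K)\le C\Theta_n(h)/n$ for $n=\lceil K^2\rceil$. This proves (1.6).

*The rate.* Under the assumption of point 3, Lemma 2.1 shows that $\|h\|_w$ is finite and that $\Theta_n(h)$ is bounded. So $\|\mathcal R_n^{(q)}(h)\|_2\le C\sqrt n$ by (2.14). Conversely, Theorem 1.2 and Fatou's lemma give

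$$
\liminf_nn^{-1}\|\mathcal R_n^{(q)}(h)\|_2^2\ge\sigma_q^2\|h\|_w^2 .
$$

Here $\sigma_q>0$, because $\sum_{m\ne0}|\rho(m)|=1$ and $|\rho(m)|\le\frac12$ for $m\ne0$. This completes the proof of Theorem 1.1. $\square$

It remains to justify (1.8). Since $x^3=H_3(x)+3H_1(x)$ and $\mathcal A_1(h)=\mathcal A_0(h')$, the sum in (1.8) equals

$$
V_n^{(3)}(h)+3\mathcal R_n^{(1)}(h)+\tfrac32n^{-H}\mathcal R_n^{(0)}(h').
$$

By (2.14) and Lemma 2.1, the last two terms are $O(\sqrt n)=o(n^{1-3H})$ in $L^2$. Point 2 of Theorem 1.1 applies to the first term, and (1.8) follows.
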